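\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\title{Muon-induced showers and the search for a light axial gauge boson\\
in muon beam dump experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light gauge boson $U$ with axial couplings $\varepsilon_A e$ may be looked for by
dumping a TeV muon beam. Present projections count the bosons radiated by the beam
muons. For $10^{20}$ muons of 1.5 TeV on 10 m of lead they end at
$\varepsilon_A\simeq6.5\times10^{-8}$. We show that for $m_U\lesssim200$ MeV most of the
signal at small coupling comes instead from the electromagnetic showers that the muons
induce in the target.

We derive the spectrum of the shower leptons in closed form, and bound the geometrical
acceptance from below without assuming Gaussian multiple scattering. At leading order,
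resonant annihilation of shower positrons gives $(296\MeV/m_U)^4$ times the signal
considered so far.

With the same beam and lengths, the same assumption of no background, and a 200 MeV
energy threshold, the reach at $m_U=17$ MeV improves by a factor of 17, to
$3.8\times10^{-9}$. It is $6.3\times10^{-9}$ if decays must occur within 1.2 m of the
axis. A detector of this radius placed only at the end of the decay region still gains a
factor of 3 between 17 and 50 MeV. The lower boundary of the exclusion region now
depends on the mass, and improves with the beam energy instead of deteriorating.
\end{abstract}

\maketitle

\section{Introduction}

An extra $U(1)$ symmetry may come with a light and very weakly coupled gauge boson $U$.
If it has axial couplings, its longitudinal state interacts much like an
axion~\cite{Fayet}. A muon collider would offer a new way to produce such particles, by
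sending its beam into a dump~\cite{CHMR,CG}.

Fayet and Olea-Romacho studied this possibility for a boson with a universal axial
coupling $\varepsilon_A e$~\cite{FO}. They found an exclusion region extending from
1.1 MeV to 4.7 GeV, with a lower boundary of order $10^{-7}$ that hardly depends on
$m_U$. Their signal is bremsstrahlung from the beam muons. So is that of
refs.~\cite{CHMR,CG}, and of the recent study of an axial $L_\mu-L_\tau$ boson in
ref.~\cite{Fang}.

A 1.5 TeV muon, however, leaves about 250 GeV of electromagnetic showers in 10 m of
lead. The bosons produced in these showers are about a thousand times less energetic
than the primary ones, and correspondingly more likely to decay in the apparatus.

Showers are a known source of new particles with other beams. Resonant annihilation of
positrons on atomic electrons was proposed in ref.~\cite{Nardi}. Marsicano et al.\
applied it to the secondary positrons of the electron beam dump E137~\cite{Marsicano}.
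Proton dumps were treated in refs.~\cite{Celentano,Blinov,Zhou}. The closest work to ours
is that of Zhou et al.\ on SHiP~\cite{Zhou}, which stresses the advantage of soft bosons
at long lifetimes. These studies rely on simulations. To our knowledge, the showers
induced by a muon beam have not been included in the reach of a muon beam dump.

We include them here analytically, using the cascade theory of Rossi and
Greisen~\cite{RG}. We obtain: 1) the spectrum of the electrons and positrons that
accompany a TeV muon in matter; 2) lower bounds on the acceptance for the bosons they
produce; 3) a new lower boundary for the exclusion region, up to 17 times below that of
ref.~\cite{FO}. All our numbers follow from the formulae given below, and no simulation
is used.

Section~\ref{sec:prod} gives the production cross sections, and
section~\ref{sec:shower} the energy and angular distributions in the showers. In
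section~\ref{sec:dump} we derive the event rates and the exclusion region, and compare
with other beams. Section~\ref{sec:concl} contains our conclusions.

\section{Production of a light axial boson}
\label{sec:prod}

\subsection{Couplings and experimental set-up}

We take the model and the benchmark of ref.~\cite{FO}, with $m_U<2m_\mu$. The charged
leptons couple through $\varepsilon_A e\,U_\mu\bar f\gamma^\mu\gamma_5f$, so that
\begin{equation}
\Gamma_{ee}=\tfrac13\,\alpha\,\varepsilon_A^2\,m_U\,\beta^3,\qquad
\beta^2=1-4m_e^2/m_U^2 .
\end{equation}
A long-lived boson of momentum $k$ decays into $e^+e^-$ within a length $L_{\rm dec}$
with probability
\begin{equation}
\label{pdec}
P_{ee}=L_{\rm dec}\,\Gamma_{ee}\,m_U/k .
\end{equation}
The width into neutrinos drops out in this regime.

The beam consists of $N_\mu=10^{20}$ muons of energy $E_0=1.5\TeV$. The lengths of the
target, shield and decay region are $L_T=10$ m, $L_{\rm sh}=10$ m and
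$L_{\rm dec}=100$ m. The target is unmagnetised lead, with $Z=82$,
$\rho=11.35\ {\rm g/cm^3}$, $n=3.30\times10^{22}$ atoms per cm$^3$, and radiation length
$X_0=0.561$ cm. Its elastic form factor is~\cite{BEST,FO}
\begin{equation}
\label{G2}
G_2(t)=\frac{Z^2\,t^2}{(t+a^{-2})^2\,(1+t/d)^2}\,,
\end{equation}
with $a^{-1}=0.020\MeV$ and $d=4.68\times10^3\MeV^2$.

\subsection{Bremsstrahlung from muons and electrons}

Let a lepton of mass $m_f$ and energy $E$ emit a $U$ with energy $xE$ and transverse
momentum $p$. We define $\Delta=m_U^2(1-x)+m_f^2x^2$. In the improved
Weizs\"acker-Williams approximation, the result of ref.~\cite{LM} can be written
\begin{align}
\label{d2s}
\frac{d\sigma}{dx\,dp^2}={}&\frac{\alpha^3\varepsilon_A^2\,\chi\,x}{(p^2+\Delta)^2}
\bigg[\frac{4\Delta}{m_U^2}+2x^2\nonumber\\
&\quad-\frac{4(m_U^2-4m_f^2)\,x^2(1-x)\,p^2}{(p^2+\Delta)^2}\bigg],
\end{align}
where $\chi=\int_{t_{\min}}^{t_{\max}}dt\,(t-t_{\min})\,G_2(t)/t^2$, with
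$t_{\min}=(m_U^2/2E)^2$ and $t_{\max}=m_U^2+m_f^2$. For the beam muons
$\chi\simeq14.2\,Z^2$, to about 2\% in our mass range. Integration over $p^2$ gives the
cross section used in ref.~\cite{FO}, in the form
\begin{equation}
\label{ds}
\frac{d\sigma}{dx}=\frac{4\alpha^3\varepsilon_A^2\chi\,x}{m_U^2}
\left[1+\frac{m_U^2x^2}{3\Delta}+\frac{m_U^2m_f^2\,x^2(2-x)^2}{6\Delta^2}\right].
\end{equation}

Since $P_{ee}\propto1/x$, the number of decays is proportional to the integral $J$ of the
bracket over $x$. We integrate its last term by parts, using
$(x^2/\Delta)'=m_U^2\,x(2-x)/\Delta^2$, and find
\begin{equation}
\label{J}
J=1+\frac13\int_0^1dx\,\frac{x^2+(1-x)^2}{1-x+x^2m_f^2/m_U^2}\,.
\end{equation}
The signal from the beam muons is then $\beta^3JN_0$, where
\begin{equation}
\label{N0}
N_0=\frac{4\alpha^4N_\mu\,n\,\chi\,L_TL_{\rm dec}}{3E_0}\,\varepsilon_A^4
=1.57\times10^{29}\,\varepsilon_A^4
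\end{equation}
is the small-mass expression of ref.~\cite{FO}. Three events correspond to
$\varepsilon_A=6.6\times10^{-8}\,(\beta^3J)^{-1/4}$. This is the boundary that we shall
improve.

Eq.~(\ref{J}) shows that $J$ \emph{decreases} with $m_f$. The pseudoscalar coupling of a
longitudinal $U$ is proportional to $m_f$, but the lepton propagators compensate for it.
At equal energy and equal $\chi$, an electron is thus at least as good a source as a
muon. More precisely, $m_U^2(1-x)\le\Delta$ and $4\Delta p^2\le(p^2+\Delta)^2$ imply that
the last term in eq.~(\ref{d2s}) is at least $-x^2$. For any lepton mass, therefore,
\begin{equation}
\label{lower}
\frac{d\sigma}{dx\,dp^2}\ \ge\ \frac{4\alpha^3\varepsilon_A^2\chi\,x}{m_U^2}\,
\frac{\Delta}{(p^2+\Delta)^2}\,.
\end{equation}

\subsection{Resonant annihilation}

A positron annihilating on an electron at rest produces a $U$ along its own direction,
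with energy $E_r=m_U^2/2m_e$ and momentum $\beta E_r$. The Breit-Wigner formula for a
narrow spin-1 resonance gives
\begin{equation}
\label{res}
\int\sigma\,dE=\frac{6\pi^2\,\Gamma_{ee}}{m_e\,m_U\,\beta^2}
=\frac{2\pi^2\alpha\,\varepsilon_A^2\,\beta}{m_e}\,.
\end{equation}
This is of first order in $\alpha$, whereas eq.~(\ref{ds}) is of third order. The decay
probability is
\begin{equation}
\label{pres}
P_{ee}=\tfrac23\,\alpha\,\varepsilon_A^2\,\beta^2\,m_e\,L_{\rm dec}\,.
\end{equation}
The axial current only produces the helicities $\pm1$. The decay angle in the rest frame
is then distributed as $\frac38(1+\cos^2\theta^*)$.

\section{The showers induced by the beam}
\label{sec:shower}

\subsection{Injected energy}

The mean muon energy obeys $-dE_\mu/dz=\rho\,(a_{\rm ion}+b\,E_\mu)$. In lead,
$a_{\rm ion}\simeq2\ {\rm MeV\,cm^2/g}$, and $b\le17.1\times10^{-6}\ {\rm cm^2/g}$ up to
2 TeV~\cite{Groom}. The average energy along the target is then $\bar E_\mu=1.35\TeV$.

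The parts of $b$ due to bremsstrahlung and to direct $e^+e^-$ production grow slowly with
energy. We take their values at 1 TeV, $6.85\times10^{-6}$ and
$9.27\times10^{-6}\ {\rm cm^2/g}$~\cite{Groom}. Multiplying by $\rho L_T\bar E_\mu$ gives
the energies injected per muon,
\begin{equation}
W_\gamma=105\GeV,\qquad W_{\rm pair}=142\GeV,
\end{equation}
with sum $W=247\GeV$. We leave out knock-on electrons and photonuclear reactions, which
would add to the signal. Each shower is about 10 cm long and is contained in the target.

\subsection{Track length}

Let $T(E)\,dE$ be the total path length, per muon, of electrons and positrons with energy
in $dE$. The sources are charge symmetric, so half of it belongs to positrons.

We work in approximation A of ref.~\cite{RG}, which keeps bremsstrahlung and pair
creation with complete screening. A lepton radiates a fraction $v$ of its energy at the
rate $\phi(v)\,dv$ per radiation length. A photon converts at the rate $7/9$, and the
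energy sharing has the distribution $\psi(u)$. Here
\begin{equation}
\phi(v)=\frac{4(1-v)}{3v}+v,\quad
\psi(u)=\frac97\Big[1-\frac43\,u(1-u)\Big].
\end{equation}
The moments needed are
\begin{align}
A(s)&=\int_0^1[1-(1-v)^s]\,\phi\,dv\nonumber\\
&=\frac43H_{s+1}-\frac56-\frac1{(s+1)(s+2)}\,,\nonumber\\
B(s)&=2\!\int_0^1\!u^s\psi\,du=\frac{18}7\Big[\frac1{s+1}-\frac{4}{3(s+2)(s+3)}\Big],
\nonumber\\
C(s)&=\int_0^1v^s\phi\,dv=\frac4{3s(s+1)}+\frac1{s+2}\,,
\end{align}
where $H_s$ is the harmonic number.

Define $\tilde T(s)=\int dE\,E^s\,T/X_0$. Let $S_e(s)$ and $S_\gamma(s)$ be the same
moments of the spectra of leptons and photons emitted by the muon. Every photon
eventually converts, so the photons have total moment $C\tilde T+S_\gamma$, and the
lepton balance reads $A\tilde T=S_e+B\,(C\tilde T+S_\gamma)$. Hence
\begin{equation}
\label{mellin}
T(E)=X_0\int\frac{ds}{2\pi i}\,E^{-s-1}\,\frac{S_e+B\,S_\gamma}{\Phi(s)}\,,
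\end{equation}
with $\Phi=A-BC$ and a contour to the right of $s=1$. Energy conservation gives
$A(1)=B(1)=C(1)=1$, and so $\Phi(1)=0$. Direct evaluation gives
\begin{gather}
\kappa\equiv\frac1{\Phi'(1)}=\Big(\frac{2\pi^2}9+\frac5{84}\Big)^{-1}=0.444,\nonumber\\
\Phi(2)=1.204,\qquad\Phi(3)=1.73,
\end{gather}
and $\Phi\simeq-8/(3s)$ near $s=0$.

To move the contour we need to know that $\Phi$ has no other zero with
${\rm Re}\,s\ge0$. We write $\Phi(s)=\int_0^1\nu(z)(1-z^{s-1})\,dz$, where
\begin{align}
\nu(z)={}&\frac{4z^2}{3(1-z)}+\frac83(1-z^3)+\frac{17}7z(1-z)\nonumber\\
&+\frac{24}7z(1+z)\ln z\,.
\end{align}
This function is convex. Indeed,
\begin{equation}
\nu''=\Big[\frac{8}{3(1-z)^3}-16z\Big]+\frac{38}7+\frac{24}7\Big[\frac1z+2\ln z\Big],
\end{equation}
and both brackets are positive. For the first one, use $(1-z)^{-3}\ge1+3z+6z^2$. The
tangent at $z=1/3$, where $\nu=1.656$ and $\nu'=-0.119$, then shows that $\nu>1.57$.

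The average $\bar\nu(z)=\int_0^1\nu(zt)\,dt$ is also convex and larger than $1.57$, and
$\bar\nu(0)=8/3$. Its total decrease on $[0,1]$ is thus less than $8/3-1.57$. Two
integrations by parts give
\begin{equation}
\frac{s\,\Phi(s)}{s-1}=\frac83+\int_0^1\bar\nu'(z)\,(1-z^s)\,dz\,.
\end{equation}
For ${\rm Re}\,s\ge0$ we have $0\le{\rm Re}\,(1-z^s)\le2$. The real part of the
right-hand side therefore exceeds $8/3-2\,(8/3-1.57)>0.47$. It stays bounded away from
zero slightly to the left of the imaginary axis, and we move the contour there.

The pole at $s=1$ gives the equilibrium spectrum $\kappa X_0W/E^2$ of ref.~\cite{RG}. It
depends on the source only through its total energy.

The point $s=0$ is sensitive to the soft part of the source. Muon bremsstrahlung has a
$dk/k$ spectrum, so $S_\gamma$ has a simple pole, which the pole of $\Phi$ cancels. Soft
direct pairs come from the conversion of the equivalent photons of the muon. Their
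spectrum is $(2\alpha/\pi)\ln(E_*/k)\,dk/k$, with $E_*=E_\mu m_e/m_\mu\simeq6.5\GeV$.
Multiplying by $(7/9)\,B(0)=14/9$ and by the number of radiation lengths gives
\begin{equation}
S_e(s)=\frac{L_T}{X_0}\,\frac{28\,\alpha}{9\pi s^2}+O(1/s)\,.
\end{equation}
The ratio $S_e/\Phi$ thus has a simple pole, and its residue does not depend on the
constant under the logarithm. Altogether,
\begin{equation}
\label{T}
\boxed{\ T(E)\simeq\frac{\kappa X_0W}{E^2}-\frac{7\alpha}{6\pi}\,\frac{L_T}{E}
\equiv\frac{\kappa X_0\,W_{\rm eff}(E)}{E^2}\ }
\end{equation}
with $W_{\rm eff}=W\,(1-E/22.7\GeV)$. The remainder is of higher order in $E/E_*$.

We use eq.~(\ref{T}) only for $E\le E_m=2.5\GeV$, where the second term is at most 11\%
of the first. Above $E_m$ we discard the direct pairs and set $W_{\rm eff}=W_\gamma$. The
corrections to this contribution are of higher than first order in $E/E_\mu$, and we need
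it only for $E/\bar E_\mu<0.03$.

\subsection{Angular distribution}

The angles are set by Coulomb scattering, with $d\sigma/dt=4\pi\alpha^2G_2(t)/t^2$. The
mean square angle acquired per radiation length is $E_s^2/E^2$, where
\begin{equation}
E_s^2=4\pi\alpha^2Z^2nX_0\,[\ln(a^2d)-2]=(21.5\MeV)^2 .
\end{equation}
The emission angles within the shower, of order $m_e/E$, are negligible in comparison.
The deflection of the muon itself is below 1 mrad, and may also be neglected for the
apertures used below.

The moment $T\langle\theta^2\rangle$ obeys the same equation as $T$, with the lepton
source $E_s^2T/(X_0E^2)$. A source proportional to $E^{-s-1}$ gives a response
proportional to $1/\Phi(s)$. The two terms of eq.~(\ref{T}) are thus multiplied by
$E_s^2/E^2$, and divided by $\Phi(3)$ and $\Phi(2)$ respectively. Since
$\Phi(2)<\Phi(3)$, the negative term reduces $\langle\theta^2\rangle$. To this order,
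\begin{equation}
\label{theta}
\langle\theta^2\rangle\le\frac{p_0^2}{E^2}\,,\qquad
p_0=\frac{E_s}{\sqrt{\Phi(3)}}=16.4\MeV .
\end{equation}
The leading term is the classical result for showers~\cite{RN}.

The distribution is not Gaussian, but its second moment is enough to bound the
acceptance. Each factor $(t+c)^{-2}$ in $G_2/t^2$ equals
$\int_0^\infty\lambda\,e^{-\lambda(t+c)}d\lambda$. A single deflection is therefore a
superposition, with positive weights, of centred two-dimensional Gaussians.

Let us fix the history of a shower particle and of its ancestors, including the Gaussian
chosen at each collision. Its direction is then Gaussian with some mean square $V$, and
the average of $V$ over histories is $\langle\theta^2\rangle$. We use
$e^{-u}\le1/(1+u)$, and then the convexity of $1/(\theta_0^2+V)$ in $V$, to obtain
\begin{equation}
\label{mix}
\boxed{\ P(\theta<\theta_0)=\big\langle1-e^{-\theta_0^2/V}\big\rangle
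\ \ge\ \frac{\theta_0^2}{\theta_0^2+\langle\theta^2\rangle}\ }
\end{equation}
This holds for any aperture in the small-angle regime, and includes the
single-scattering tails.

\section{Beam dump experiments}
\label{sec:dump}

\subsection{Acceptance}

As in ref.~\cite{Zhou}, we require the $U$ to have an energy above $E_c=200\MeV$. We
consider three ways of counting the decays:
\begin{itemize}
\item[(i)] all decays between the shield and the end of the decay region, as in
ref.~\cite{FO}, so that the acceptance is ${\cal A}=1$;
\item[(ii)] decays inside an instrumented cylinder of radius $R$;
\item[(iii)] decays whose two leptons both hit a disc of radius $R$ at the end of the
decay region.
\end{itemize}
We take $R=1.2$ m, which corresponds to the 10 mrad aperture of ref.~\cite{CG}. We place
all production at the front of the target, which is the least favourable position. The
distance $D$ to the decay point is then uniform between $D_1=20$ m and $D_2=120$ m.

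For resonant production, let $D_0=RE_r/p_0$. Averaging eq.~(\ref{mix}) over $D$, with
$\theta_0=R/D$, gives
\begin{equation}
\label{Aii}
{\cal A}_{\rm ii}\ge\frac{D_0}{L_{\rm dec}}
\Big[\arctan\frac{D_2}{D_0}-\arctan\frac{D_1}{D_0}\Big].
\end{equation}

In case (iii), the line of flight of the $U$ meets the end plane at the radius
$r=D_2\theta$. The larger of the two lepton angles is $1/(\gamma\tau)$, where
$\gamma=m_U/2m_e$ and $\tau=\tan(\theta^*/2)$, with $\theta^*\le\pi/2$. Both leptons hit
the disc if the decay occurs within $(R-r)\gamma\tau$ of the plane. For $r<R$ this has
probability
\begin{equation}
\min\Big\{1,\frac{(R-r)\gamma\tau}{L_{\rm dec}}\Big\}\ge
\Big(1-\frac rR\Big)\,\tau\,\min\Big\{1,\frac{R\gamma}{L_{\rm dec}}\Big\}.
\end{equation}
The decay distribution gives $\langle\tau\rangle=9\pi/16-5/4=0.517$. The average of
$\max(1-r/R,0)$ equals $\int_0^1P(r<uR)\,du$, which eq.~(\ref{mix}) bounds from below.
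Thus
\begin{equation}
\label{Aiii}
{\cal A}_{\rm iii}\ge0.517\Big[1-\frac{D_2}{D_0}\arctan\frac{D_0}{D_2}\Big]
\min\Big\{1,\frac{R\gamma}{L_{\rm dec}}\Big\}.
\end{equation}

\subsection{Expected number of events}

We write the total signal, for unit detection efficiency, as
\begin{equation}
\label{tot}
N_{\rm events}=\beta^3N_0\,(J+G)\,,
\end{equation}
where $G$ is the contribution of the showers.

\paragraph*{Annihilation.} The resonance lies above threshold for $m_U>14.3\MeV$. We
multiply the positron track length $T(E_r)/2$ by the electron density $Zn$, and by
eqs.~(\ref{res}) and (\ref{pres}):
\begin{equation}
\label{Nres}
N_{\rm res}=\frac{2\pi^2}3\,\kappa\,\alpha^2\varepsilon_A^4\,\beta^3\,
\frac{N_\mu W_{\rm eff}\,ZnX_0\,L_{\rm dec}}{E_r^2}\,{\cal A}\,.
\end{equation}
Dividing by $\beta^3N_0$ gives our main result,
\begin{equation}
\label{G}
\boxed{\ \begin{aligned}
G&=\frac{\pi^2\kappa}2\,\frac{Z\,X_0}{\alpha^2\chi\,L_T}\,
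\frac{W_{\rm eff}\,E_0}{E_r^2}\,{\cal A}\\
&=\Big(\frac{296\MeV}{m_U}\Big)^{4}\,\frac{W_{\rm eff}(E_r)}{W}\,{\cal A}\,.
\end{aligned}\ }
\end{equation}
We do not add the other shower processes in this mass range.

\paragraph*{Bremsstrahlung.} For $m_U<14.3\MeV$ we use instead the emission from shower
electrons and positrons. We evaluate their flux factor $\chi_e$ at the least favourable
point, $t_{\min}=(m_U^2/2E_c)^2$. Eq.~(\ref{G2}) gives
\begin{equation}
\chi_e/Z^2\ge\ln\frac{m_U^2}{t_{\min}+a^{-2}}-1.75\,.
\end{equation}
The constant consists of 1 from the integral, at most $0.09$ from the nuclear size, and
$0.66$ allowed for the Coulomb correction~\cite{Tsai}. Eqs.~(\ref{pdec}), (\ref{lower})
and (\ref{T}) then give
\begin{equation}
\label{Gb0}
G\ge\frac{\chi_e}{\chi}\,\frac{\kappa X_0E_0}{L_T}\int\frac{dE}{E^3}\,W_{\rm eff}
\int_{E_c/E}^1\!dx\ {\cal A}\,.
\end{equation}

In case (ii) we must include the emission angle. It is again a superposition of
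Gaussians, since
\begin{equation}
\frac{\Delta}{(p^2+\Delta)^2}=\int_0^\infty d\lambda\,e^{-\lambda}\,
\frac\lambda\Delta\,e^{-\lambda p^2/\Delta}.
\end{equation}
We keep only $\lambda>0.1$. This part has weight $w=0.90$, and
$\langle p^2\rangle=e^{0.1}\Delta\int_{0.1}^\infty e^{-\lambda}d\lambda/\lambda
=2.0\,\Delta$. For a boson of energy $k=xE$, eq.~(\ref{mix}) and convexity in $D^2$ give
\begin{equation}
{\cal A}\ge\frac{w\,k^2}{k^2+(x^2p_0^2+2\Delta)\langle D^2\rangle/R^2}\,,
\end{equation}
with $\langle D^2\rangle=5733\ {\rm m}^2$.

We now change variables, with $dE/E^3=x^2dk/k^3$. The integral over $k>E_c$ gives
$w\,f(y)/2E_c^2$, where $f(y)=\ln(1+y)/y$ and
$y=(x^2p_0^2+2\Delta)\langle D^2\rangle/(RE_c)^2$. As $f$ is convex, we may replace $y$
by its mean for the weight $3x^2dx$,
\begin{equation}
\bar y=\frac{\langle D^2\rangle}{R^2E_c^2}
\Big(\frac35p_0^2+\frac12m_U^2+\frac65m_e^2\Big).
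\end{equation}
Finally we remove the region $E>E_m$, which contributes at most $w/2E_m^2$, and use
$W_{\rm eff}\ge0.89\,W$ in the rest. The result is
\begin{equation}
\label{Gb}
G\ge0.89\,w\,\frac{\chi_e}{\chi}\,\frac{\kappa X_0WE_0}{L_T}
\left[\frac{f(\bar y)}{6E_c^2}-\frac1{2E_m^2}\right],
\end{equation}
where $\kappa X_0WE_0/L_T=92.3\GeV^2$. In case (i) the same formula holds with $w=f=1$.

\subsection{Expected exclusion region}

If no event is seen, the lower boundary of the exclusion region is set by
$N_{\rm events}=3$:
\begin{equation}
\label{floor}
\boxed{\ \varepsilon_A^{\min}=\frac{6.6\times10^{-8}}{[\,\beta^3(J+G)\,]^{1/4}}\ }
\end{equation}
The values are given in table~\ref{tab}. For $\varepsilon_A\le10^{-7}$, all the bosons
counted have decay lengths above 3 km, including the decays into neutrinos. The
$\varepsilon_A^4$ law thus holds throughout the interval between the old and the new
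boundary, and the whole interval is added to the exclusion region.

\begin{table*}
\caption{Shower contribution $G$ and smallest coupling excluded, for the benchmark of
ref.~\cite{FO} and the three ways of counting decays. The first two rows use
eq.~(\ref{Gb}). The others use eq.~(\ref{G}), with the bounds (\ref{Aii}) and
(\ref{Aiii}). The column ``beam only'' is the boundary of ref.~\cite{FO}, evaluated from
eq.~(\ref{floor}) with $G=0$. We give no value for case (iii) below the resonance
threshold.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
 & & & & & \multicolumn{3}{c}{$G$} &
 \multicolumn{4}{c}{$\varepsilon_A^{\min}\times10^9$}\\
$m_U$ (MeV) & $E_r$ (GeV) & $J$ & ${\cal A}_{\rm ii}$ & ${\cal A}_{\rm iii}$ &
(i) & (ii) & (iii) & beam only & (i) & (ii) & (iii)\\ \hline
3   & --    & 1.01 & --    & --     & 176  & 25   & --  & 69 & 19   & 31   & --\\
10  & --    & 1.04 & --    & --     & 133  & 16   & --  & 66 & 20   & 33   & --\\
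17  & 0.283 & 1.06 & 0.131 & 0.0010 & $9.1\times10^4$ & $1.2\times10^4$ & 91
    & 65 & 3.8 & 6.3 & 21\\
30  & 0.881 & 1.10 & 0.50  & 0.015  & $9.1\times10^3$ & $4.6\times10^3$ & 136
    & 65 & 6.8 & 8.1 & 19\\
50  & 2.45  & 1.14 & 0.86  & 0.104  & $1.1\times10^3$ & 940 & 114
    & 64 & 11.5 & 11.9 & 20\\
100 & 9.78  & 1.25 & 0.99  & 0.40   & 33   & 32   & 13  & 63 & 27   & 27   & 34\\
200 & 39.1  & 1.44 & 1.00  & 0.48   & 2.0  & 2.0  & 1.0 & 60 & 48   & 48   & 53\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Case (i) is the direct counterpart of ref.~\cite{FO}. The gain in coupling is a factor of
17 at 17 MeV, 10 at 30 MeV, 5.5 at 50 MeV and 2.3 at 100 MeV. In case (ii) the first two
factors become 10 and 8, and a factor of about 2 remains down to the $e^+e^-$ threshold.
In case (iii) the gain is at least 3 from 17 to 50 MeV. Instrumenting the decay region,
which matters little for TeV pairs, is therefore well worth doing.

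The dependence on the beam energy is reversed. The primary signal falls as $1/E_0$,
whereas $N_{\rm res}\propto W$ grows as $E_0$. At 5 TeV and $m_U=17\MeV$, the old
boundary rises to about $9\times10^{-8}$, while that of case (ii) falls to
$4.7\times10^{-9}$.

Let us assess the effects left out of approximation A.
\begin{itemize}
\item Ionisation adds the source $\epsilon_c\,\partial_ET/X_0$, where
$\epsilon_c=7.4\MeV$ is the critical energy. It changes $T$ by the fraction
$-2\epsilon_c/[\Phi(2)E]$, which is $-4\%$ for $m_U=17\MeV$.
\item Incomplete screening alters the shower cross sections by about 10\% or less at
these energies.
\item The Landau-Pomeranchuk-Migdal effect concerns the first generations of the hardest
showers. It does not change their energy, which fixes the leading term of eq.~(\ref{T}).
\item Initial-state radiation and the motion of the atomic electrons broaden the
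resonance. They have little effect on the rate when the positron spectrum is
broad~\cite{Zhou}.
\end{itemize}
An overall error of 30\% on the rate would move $\varepsilon_A^{\min}$ by less than 10\%.
Even discarding the direct pairs altogether would raise it by at most 24\%.

Like ref.~\cite{FO}, we have assumed that there is no background. This is more demanding
for GeV pairs than for TeV ones, and it can only be settled for a definite design. The
resonant pairs do offer a handle, since their energy is tied to their invariant mass by
$E\simeq m_{ee}^2/2m_e$. If $N_{\min}$ events are needed instead of three,
$\varepsilon_A^{\min}$ grows as $N_{\min}^{1/4}$. At 17 MeV, case (ii) remains better than
the background-free boundary of ref.~\cite{FO} up to $N_{\min}\simeq3\times10^4$.

\subsection{Comparison with vector couplings and with other beams}

For $m_U\gg m_e$, eq.~(\ref{Nres}) holds for any mixture of vector and axial couplings to
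the electron, with $\varepsilon_A^2\to\varepsilon_V^2+\varepsilon_A^2$. It therefore also
lowers the dark photon boundaries of refs.~\cite{CHMR,CG}. Where annihilation dominates,
the axial and vector boundaries coincide. The difference between the two cases found in
ref.~\cite{FO} then shows up in the ratio of TeV to GeV pairs. The gain requires a
coupling to electrons, and does not apply to the purely muonic forces of
refs.~\cite{CG,Fang}.

Eq.~(\ref{Nres}) also allows a comparison between beams. Before acceptance, the resonant
signal is proportional to
\begin{equation}
F=N_{\rm beam}\,W\,ZnX_0\,L_{\rm dec}\,,
\end{equation}
which we normalise to 1 for our benchmark.

E137 dumped $1.9\times10^{20}$ electrons of 20 GeV on aluminium, with
$L_{\rm dec}=204$ m, so that $F\simeq1.4$. Its resonant limit covers 33 to 120 MeV, and
is strongest at 33 MeV, where it reaches about $10^{-8}$~\cite{Marsicano}. In that
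interval the showers bring the benchmark muon dump to about the level of E137. Between 17
and 30 MeV, where the resonance is below the E137 threshold, cases (i) and (ii) go below
the best E137 value.

SHiP plans $6\times10^{20}$ protons of 400 GeV on molybdenum, with
$L_{\rm dec}=50$ m~\cite{Zhou}. It would have $F=8.3$ if the entire proton energy went
into electromagnetic showers. We therefore do not claim that the benchmark outperforms
SHiP.

A muon dump can, however, be made longer, since only a sixth of the beam energy is used
in 10 m. Take the 5 TeV beam of ref.~\cite{CG}, again with $10^{20}$ muons, and 100 m of
lead, for which $b\le17.7\times10^{-6}\ {\rm cm^2/g}$~\cite{Groom}. The calculation of
section~\ref{sec:shower} gives $W\simeq3.8\TeV$ and $F\simeq15$. We choose $R=2.8$ m, to
match the area of the SHiP tracker. With $D_1=110$ m and $D_2=210$ m, eq.~(\ref{Aii})
gives ${\cal A}_{\rm ii}\ge0.47$ at 30 MeV and $0.87$ at 50 MeV. The reach is then
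$4.1\times10^{-9}$ and $5.9\times10^{-9}$ respectively. At 50 MeV we find
$F{\cal A}\,W_{\rm eff}/W\simeq12$. This exceeds the resonant signal that SHiP would have
with complete energy conversion and perfect acceptance.

\section{Conclusions}
\label{sec:concl}

At small coupling and below about 200 MeV, the main source of axial $U$ bosons in a TeV
muon beam dump is the showers induced by the muons. Their leptons have the spectrum
(\ref{T}), which is fixed at leading order by the radiative energy loss of the beam. They
radiate the $U$ with a cross section of the same order as that of muons, and the
positrons also produce it resonantly.

The signal grows by the factor (\ref{G}), which approaches $10^5$ just above the
detection threshold. The nearly flat boundary at $6.5\times10^{-8}$ is replaced by
eq.~(\ref{floor}). It reaches $3.8\times10^{-9}$ when decays are counted as in
ref.~\cite{FO}, and $6.3\times10^{-9}$ within a radius of 1.2 m. We obtain no significant
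improvement above the dimuon threshold, or on the large-coupling side of the region, where
the most energetic bosons are needed.

These results favour an instrumented decay region with a low energy threshold, together
with a long target and a high beam energy. The background to GeV electron pairs in such a
design is the main question left open.

\end{document}
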